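\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=(\roman*)}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbf C}
\newcommand{\OO}{\mathcal O}
\newcommand{\OOO}{\mathcal O^\circ}
\newcommand{\Ob}{\mathcal O^{b}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\title{Descent of semi-affinoid spaces along separable extensions}
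\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the property of being semi-affinoid descends along an extension $L|K$ of complete discretely valued fields.
Suppose that $L|K$ is finite, or that the residue field of $K$ has finite degree of imperfection.
We prove that descent holds for all reduced $K$-analytic spaces if and only if $L|K$ is separable.
The extension may be wildly ramified or transcendental, so this extends the descent theorem of Fantini and Turchetti for finite tame extensions.
Neither hypothesis can be dropped.
Whenever the degree of imperfection is infinite, descent fails along some separable extension, and without reducedness it fails along every non-trivial finite extension.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a complete discretely valued field with valuation ring $R$ and residue field $k$.
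A $K$-analytic space is semi-affinoid if it is the generic fiber of an affine special formal $R$-scheme, that is, if it can be cut out by bounded functions in a product of open and closed unit discs.
This property is preserved by every extension $L|K$ of complete discretely valued fields.
We are concerned with the converse: if $X_L$ is semi-affinoid, is $X$ semi-affinoid?

Fantini and Turchetti \cite[Theorem 5.1]{FT} construct a model of $X$ when $L|K$ is finite, Galois and tamely ramified, assuming that the Galois group acts on the dilated Weil restriction of a model of $X_L$.
For reduced spaces, all finite Galois extensions can be handled by combining two other results.
One is Kappen's Galois descent for semi-affinoid algebras \cite[\S4]{Kap}, and the other is the description of bounded functions due to de Jong, Martin and Kappen \cite{deJ,Mar}.
For arbitrary extensions, Conrad and Temkin \cite{CT} have shown that goodness, separatedness, finiteness of morphisms and many other properties descend.
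Being semi-affinoid is of a different nature, since it involves the growth of functions on a non-compact space.

Our main result is Theorem~\ref{thm_main}.
Assume that $L|K$ is finite or that $k$ has finite degree of imperfection, for instance that $k$ is perfect.
Then \emph{being semi-affinoid descends from $L$ to $K$ for all reduced spaces if and only if $L|K$ is separable}.
Nothing is assumed about the ramification or the residue extension of $L|K$.
In particular, if $K$ has characteristic zero and $k$ has finite degree of imperfection, then descent holds for every $L$.

Both hypotheses are necessary.
For every $K$ whose residue field has infinite degree of imperfection, Theorem~\ref{thm_imperfect} gives a separable extension and a form of the product of an open and a closed disc which is not semi-affinoid.
Thus descent holds for reduced spaces along all separable extensions of $K$ exactly when $k$ has finite degree of imperfection.
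For the other fields $K$, we do not classify the individual infinite extensions along which it holds.
Next, for every finite separable extension $L\neq K$, even an unramified one, Theorem~\ref{thm_nonreduced} gives a non-reduced space which is not semi-affinoid but becomes so over $L$.
Consequently \cite[Corollary 5.3]{FT}, which is stated for all spaces, needs an additional assumption, such as reducedness or the equivariance required in \cite[Theorem 5.1]{FT}.

The difficulty in the main theorem comes from infinite inseparable residue extensions.
In that case there is no trace with which to produce bounded functions on $X$ from those on $X_L$.
We restrict the bounded functions of $X_L$ to the fibers over the rigid points of $X$, and obtain lattices which do not depend on how $L$ is embedded in a larger field.
The key step, Theorem~\ref{thm_lattices}, is that all such lattices descend simultaneously to one topologically finitely generated separable extension of $K$.
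It rests on a uniform bound for certain differents, in the spirit of Tate's use of discriminants in \cite{Tate}.
In mixed characteristic this bound comes from the linear independence of Kummer classes, which is part of a theorem of Hyodo \cite{Hyo}.
That case may be compared with Morita's theorem \cite{Mor} that potentially crystalline representations can be recognized after passing to a perfect residue field.

The paper is organized as follows.
Section~\ref{sec_criterion} gives a criterion for descent in terms of bounded functions.
Section~\ref{sec_models} constructs models whose formation commutes with base change, and Section~\ref{sec_lattices} treats invariant lattices.
The main theorem is proved in Section~\ref{sec_descent}, and the two counterexamples above are given in Section~\ref{sec_forms}.

\subsection*{Notation}
We write $\pi$ for a uniformizer of $K$, and $S$, $\varpi$, $\ell$ for the valuation ring, a uniformizer and the residue field of $L$.
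The valuation ring of any other valued field $F$ is denoted by $F^\circ$.
Embeddings of valued fields are isometric.
We use freely that two complete extensions of a complete field embed in a common one.
A \emph{Gauss extension} of $K$ is the completion of $K(t_1,\dots,t_d)$ for the Gauss norm of radius one.
Separability is meant in the usual algebraic sense.
The field $k$ has \emph{finite degree of imperfection} if it has characteristic zero, or has characteristic $p$ and $[k:k^p]<\infty$.
All analytic spaces are strictly analytic Berkovich spaces, and $D$ and $D^-$ are the closed and open unit discs.
We write $\OOO(X)$ for the ring of functions bounded by $1$ on $X$, and $\Ob(X)=\OOO(X)[1/\pi]$.

\section{Bounded functions and a criterion for descent}
\label{sec_criterion}

In this section we reduce the descent problem to two properties of bounded functions, and we settle the simplest extensions.
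\medskip

A \emph{special} $R$-algebra is a quotient $A$ of $R\{T_1,\dots,T_m\}[[U_1,\dots,U_n]]$.
If $A$ is flat, we call it a \emph{model} of its generic fiber $X=(\Spf A)^\beth$.
We use the following facts, for which we refer to \cite[\S7]{deJ}, \cite[\S2 and \S4]{Mar} and \cite[\S2]{FT}.

The ring $A$ is excellent.
If $J$ is its largest ideal of definition, then $X$ is the increasing union of affinoid domains $X_n$, whose algebras are obtained by completing $A[J^n/\pi]$ and inverting $\pi$.
In particular $A[1/\pi]$ is dense in each $\OO(X_n)$.
The maximal ideals of $A[1/\pi]$ correspond to the rigid points of $X$, with the same completed local rings.
Hence the functor $M\mapsto M^\an=M\otimes\OO_X$ is exact and faithful on finite $A[1/\pi]$-modules.
The algebra $A\hot_RS$ is a model of $X_L$.

The space $X$ is reduced if and only if $A$ is.
In this case $\OOO(X)$ is the integral closure of $A$ in $A[1/\pi]$.
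It is finite over $A$ and is called the \emph{canonical model}.
Its largest ideal of definition consists of the functions $f$ with $|f|<1$ at every point.
A model with reduced special fiber is canonical.
Recall also that, on any strictly analytic space, the conditions $|f|\le1$ and $|f|<1$ can be checked on rigid points.

\begin{lemma}\label{lem_adic}
Let $A$ be a model of a reduced space $X$.
A sequence in $A$ which tends to zero uniformly on compact subsets of $X$ tends to zero $J$-adically.
\end{lemma}

\begin{proof}
We argue as in \cite[\S7.1]{deJ}.
By the Artin--Rees lemma there is $n\ge1$ such that $\pi A\cap J^{m+n}\subset\pi J^m$ for all $m$.
Fix $N$.
As $X_n$ is reduced, any $g\in A$ with small enough sup norm on $X_n$ lies in $\pi^NA[J^n/\pi]$.
Write $g=\sum_{j=0}^s\pi^{N-j}a_j$ with $a_j\in J^{nj}$.
If $s>N$, then $a_s\in\pi A\cap J^{ns}\subset\pi J^{n(s-1)}$, and the last term can be absorbed in the previous one.
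So we may take $s\le N$, and then $g\in J^N$.
\end{proof}

Let $\Omega$ be a complete extension of $K$, not necessarily discretely valued.
Lifting a $k$-basis of $\Omega^\circ/\pi$ gives a family $(e_i)$ such that $\Omega^\circ$ is the completion of $\bigoplus Re_i$.
For any $K$-analytic space $X$, every $f\in\OO(X_\Omega)$ is then uniquely a sum $\sum f_ie_i$, where the $f_i\in\OO(X)$ tend to zero on each affinoid domain.
We call the $f_i$ the \emph{coordinates} of $f$ relative to $\Omega|K$.
They commute with pullback.
We use the same word for elements of $V\otimes_K\Omega$, where $V$ is a finite-dimensional $K$-vector space.

\begin{proposition}\label{prop_criterion}
Let $X$ be a $K$-analytic space such that $X_L$ is reduced and semi-affinoid, and set $A'=\OOO(X_L)$.
Assume that:
\begin{enumerate}
\item the coordinates of every element of $A'$ are bounded functions on $X$;
\item there are finite families $t$ and $u$ in $\OOO(X)$, with $|u_j|<1$ at every point, such that $A'$ is finite over $P'=S\{T\}[[U]]$ via $T\mapsto t$, $U\mapsto u$.
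\end{enumerate}
Then $X$ is semi-affinoid.
\end{proposition}

\begin{proof}
Set $A=\OOO(X)$, $P=R\{T\}[[U]]$ and $Y=(\Spf P)^\beth$.
The functions $t,u$ define a morphism $\varphi\colon X\to Y$ whose base change to $L$ is finite.
Finiteness descends along every ground field extension \cite[Theorem 1.2]{CT}, so $\varphi$ is finite.
The coherent algebra $\mathcal F=\varphi_*\OO_X$ satisfies $\mathcal F_L=A'\otimes_{P'}\OO_{Y_L}$.

Let $g_1,\dots,g_s\in A$ generate the $P'$-submodule of $A'$ spanned by $A$, and let $\alpha\colon\OO_Y^s\to\mathcal F$ be the corresponding map.
Recall that submodules of finite modules over affinoid algebras are closed.
By (i), the image of $\alpha_L$ contains the coordinates of every element of $A'$, hence it contains $A'$.
So $\alpha_L$ is surjective, and so is $\alpha$.

The kernel of $\alpha_L$ is generated by the relations $\nu\in P'^s$ between the $g_j$.
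The coordinates of such a $\nu$ lie in $P^s$ and are again relations between the $g_j$.
By the same closedness argument, $\ker\alpha$ is generated by relations with coefficients in $P$.
Thus $\mathcal F=M^\an$, where $M=\sum P[1/\pi]g_j\subset A[1/\pi]$.
This remains true if we add any element of $A$ to the $g_j$, so faithfulness gives $M=A[1/\pi]$.
Therefore $A[1/\pi]$ is a finite $P[1/\pi]$-algebra, and any finite $P$-subalgebra which spans it over $K$ is a model of $X$.
\end{proof}

\begin{proposition}\label{prop_isometric}
Let $X$ be a $K$-analytic space such that $X_L$ is reduced and semi-affinoid.
If the coordinates of every element of $\OOO(X_L)$ lie in $\OOO(X)$, then $X$ is semi-affinoid.
\end{proposition}

\begin{proof}
We check condition (ii) above.
Let $J$ be the largest ideal of definition of $A'=\OOO(X_L)$.
By Lemma~\ref{lem_adic}, the image of $\OOO(X)\otimes_RS$ is $J$-adically dense in $A'$.
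So there is a finitely generated $R$-subalgebra $A_0\subset\OOO(X)$ such that $A_0\otimes_RS\to A'/J^2$ is surjective.
Set $I=A_0\cap J$.
The reductions $\tilde x\in\Spec(A_0/I)$ of the rigid points $x$ of $X$ form a dense subset.

Let $h\in A_0\otimes_RS$ map into $J$.
For every rigid $x$, the image of $h$ in the finite flat $S$-algebra $\mathcal H(x)^\circ\otimes_RS$ is topologically nilpotent.
Hence $h$ vanishes at all points of $\Spec\big((A_0/I)\otimes_k\ell\big)$ above $\tilde x$.
The projection to $\Spec(A_0/I)$ is open, so these points are dense as $x$ varies, and $h$ is nilpotent modulo $I$.
By Nakayama's lemma such elements $h$ generate $J$.
Thus $IA'$ is an ideal of definition of $A'$.

Take for $t$ generators of the algebra $A_0$ and for $u$ generators of $I$.
Then $P'\to A'/J$ is surjective, so $A'/IA'$ is finite over $P'$.
By completeness $A'$ is finite over $P'$.
\end{proof}

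\begin{corollary}\label{cor_easy}
Let $X$ be a reduced $K$-analytic space such that $X_L$ is semi-affinoid.
Then $X_L$ is reduced and $X$ is semi-affinoid in each of the following cases:
\begin{enumerate}
\item $L|K$ is finite and separable;
\item $\pi$ is a uniformizer of $L$ and $\ell|k$ is separable;
\item $k$ has characteristic zero.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (i), $X_L$ is reduced.
The coordinates of $f$ are the traces $\Tr_{L|K}(e_i^*f)$, where $(e_i^*)$ is the dual basis, so they are bounded if $f$ is.
Choose a surjection $S\{T'\}[[U']]\to\OOO(X_L)$.
Condition (ii) of Proposition~\ref{prop_criterion} holds if we take for $t$ (resp.\ $u$) the non-leading coefficients of the characteristic polynomials over $\OO(X)$ of the images of the $T'_j$ (resp.\ $U'_j$).

In case (ii), let $x$ be a rigid point of $X$.
The flat $\mathcal H(x)^\circ$-algebra $\mathcal H(x)^\circ\otimes_RS$ has reduced special fiber, so it is the ring of power-bounded elements of $\mathcal H(x)\otimes_KL$.
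Hence
\begin{equation}\label{eq_pointwise}
|f|\le1\text{ at all points above }x\quad\Longrightarrow\quad|f_i(x)|\le1\text{ for all }i.
\end{equation}
Applied to the multiples of a nilpotent function over an affinoid domain of $X$, this shows that $X_L$ is reduced.
We conclude by Proposition~\ref{prop_isometric}.

In case (iii), a coefficient field of $R$ extends to one of $S$.
We apply the first two cases to the tower $K\subset\ell((\pi))\subset L$.
\end{proof}

\section{Permanent models}
\label{sec_models}

In this section we show that, after enlarging $L$ while keeping it separable over $K$, a single model accounts for the bounded functions over all extensions of $L$.
\medskip

Here and in Section~\ref{sec_lattices} we assume that $k$ has characteristic $p>0$ and that $[k:k^p]=p^r$ is finite.
We fix lifts $a_1,\dots,a_r\in R$ of a $p$-basis of $k$.
If $K$ has characteristic zero, we take them in a Cohen subring of $R$ and set $n=r$.
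Otherwise we set $n=r+1$ and $a_n=\pi$.
In the latter case $a_1,\dots,a_n$ is a $p$-basis of $K$, and $L|K$ is separable if and only if this family is $p$-independent in $L$.

Borrowing a word from \cite{AW}, we call a flat special $S$-algebra $A$ \emph{permanent} if $A\hot_SL'^\circ$ has reduced special fiber for every complete discretely valued extension $L'$ of $L$.
This depends only on the $\ell$-algebra $A/\varpi$.

We recall Epp's theorem \cite{Epp}, in the form of \cite[Tag 09F9]{Stacks}.
Assume that $\ell$ is perfect, and let $B$ be a discrete valuation ring dominating $S$ such that the largest perfect subfield of its residue field is algebraic over $\ell$.
Then there is a finite extension $L_1|L$ such that a uniformizer of $L_1$ is a uniformizer at every maximal ideal of the normalization of $B\otimes_SL_1^\circ$.
As $\ell$ is perfect, the same is true for every finite extension of $L_1$.
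The use of this theorem to obtain reduced fibers is classical; see for example \cite{Poi,AW}.

\begin{lemma}\label{lem_epp}
Assume that $\ell$ is perfect, and let $Y$ be a geometrically reduced semi-affinoid $L$-analytic space.
Then the canonical model of $Y_{L_1}$ is permanent for some finite extension $L_1|L$.
\end{lemma}

\begin{proof}
Let $\tilde A$ be the normalization of a model of $Y$, and let $\fp$ be one of its finitely many height one primes containing $\varpi$.
The normalization $N$ of $\tilde A/\fp$ is a normal noetherian domain whose residue fields at maximal ideals are finite over $\ell$.
The largest perfect subfield of its fraction field lies in $N$, because all discrete valuations are trivial on it.
It is therefore finite over $\ell$.
Choose $L_1$, with uniformizer $\varpi_1$ and residue field $\ell_1$, as in Epp's theorem for all the rings $\tilde A_\fp$.

The canonical model $A_1$ of $Y_{L_1}$ is integrally closed in $A_1[1/\varpi_1]$.
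So its localization at an associated prime of $A_1/\varpi_1$ is a discrete valuation ring.
By going-down this ring lies over one of the $\tilde A_\fp$, hence it has uniformizer $\varpi_1$.
Thus $\bar A_1=A_1/\varpi_1$ is reduced.

Any extension $\ell'|\ell_1$ is separable, so $\bar A_1\to\bar A_1\hot_{\ell_1}\ell'$ is formally smooth at every maximal ideal of the target.
A formally smooth local homomorphism of noetherian local rings with excellent source is regular \cite{And}.
Therefore $\bar A_1\hot_{\ell_1}\ell'$ is reduced.
\end{proof}

In characteristic $p$ the extensions just used may destroy separability over $K$.
We will restore it by perturbing the embedding of $L$, in the manner of Krasner's lemma.

\begin{lemma}\label{lem_jacobian}
Let $L$ be any complete discretely valued field of characteristic $p$.
Elements $x_1,\dots,x_m\in S$ are $p$-independent in $L$ if and only if there are derivations $\partial_1,\dots,\partial_m$ of $S$ with $\det(\partial_ix_j)\ne0$.
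\end{lemma}

\begin{proof}
The condition is clearly sufficient.
Conversely, write $L=\ell((\varpi))$ and fix a $p$-basis of $\ell$.
For a finite subset $\Sigma$ of it, let $\ell_\Sigma$ be the field generated over $\ell^p$ by the complement of $\Sigma$, and set $L_\Sigma=\ell_\Sigma((\varpi^p))$.
These are closed subfields of finite index in $L$, and they form a decreasing directed family with intersection $L^p$.

Consider the space of $L_\Sigma$-linear relations between the monomials $x^\nu$ with $0\le\nu_j<p$.
If $\Sigma$ makes its dimension minimal, then its reduced echelon basis is defined over every smaller member of the family, hence over $L^p$.
So this space is zero, and there are $L_\Sigma$-linear derivations of $L$ with $\partial_ix_j=\delta_{ij}$.
They are bounded, so suitable multiples of them preserve $S$.
\end{proof}

\begin{proposition}\label{prop_permanent}
Assume that $L|K$ is separable, and let $Y$ be a geometrically reduced semi-affinoid $L$-analytic space.
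There is a complete discretely valued extension $L'$ of $L$, separable over $K$, such that $Y_{L'}$ has a permanent model.
If $K$ has characteristic zero, $L'$ can be taken with perfect residue field.
\end{proposition}

\begin{proof}
Enlarge the residue field to a perfect one and apply Lemma~\ref{lem_epp}.
This gives $L_1|L$, with perfect residue field, such that the canonical model $A_1$ of $Y_{L_1}$ is permanent.
In characteristic zero we are done, so assume that $K$ has characteristic $p$.
Let $A$ be a model of $Y$, choose $c$ such that $\varpi^cA_1\subset A\hot_SL_1^\circ$, and set $N=2c+2$.

By Lemma~\ref{lem_jacobian} there are derivations $\partial_i$ of $S$ with $\det(\partial_ia_j)\ne0$.
Since $S=\ell[[\varpi]]$ and $\ell$ is formally smooth over $\mathbb F_p$, there is a local homomorphism $S\to S[[z_1,\dots,z_n]]$ which is congruent to $x\mapsto x+\sum\partial_i(x)z_i$ modulo $(z)^2$.
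Let $L'$ be the Gauss extension of $L_1$ in variables $y_1,\dots,y_n$.
Substituting $z_i=\varpi^Ny_i$ gives a homomorphism $\tau\colon S\to L'^\circ$, congruent to the inclusion modulo $\varpi^N$, and therefore isometric.
The determinant of $\big(\partial\tau(a_j)/\partial y_i\big)$ does not vanish at $y=0$.
So $L'$, regarded as an extension of $L$ through $\tau$, is separable over $K$.

Let $B$ and $B^\tau$ be the completed base changes of $A$ to $L'^\circ$ along the inclusion and along $\tau$.
They are flat over $L'^\circ$, and $B/\varpi^N=B^\tau/\varpi^N$.
The permanent algebra $A_2=A_1\hot L'^\circ$ has the form $\varpi^{-c}I$, where $I$ is an ideal of $B$ with $\varpi^c\in I$ and $I^2=\varpi^cI$.
Both sides of this equality contain $\varpi^{2c}$, so the corresponding ideal $I^\tau$ of $B^\tau$ has the same two properties.
Hence $A_2^\tau=\varpi^{-c}I^\tau$ is a finite $B^\tau$-algebra with the same generic fiber as $B^\tau$.

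The algebra $A_2/\varpi$ is $I/\varpi I$ with the product $(x,y)\mapsto xy/\varpi^c$, so it is determined by the image of $I$ in $B/\varpi^{2c+1}$.
It follows that $A_2^\tau/\varpi\cong A_2/\varpi$.
Thus $A_2^\tau$ is a permanent model of the base change of $Y$ along $\tau$.
\end{proof}

The next result allows extensions of $L$ which are not discretely valued.
Its proof is a trace argument in the spirit of \cite[\S7.3--7.4]{deJ}.
If $A$ is a model of $Y$ and $Z\subset Y$ is a closed subspace which is finite over $L$, then the image of $A$ in $\OO(Z)$ is bounded and spans $\OO(Z)$.
It is therefore an $S$-lattice.

\begin{proposition}\label{prop_image}
Let $A$ be a permanent model of $Y$, let $Z$ be as above, and let $\Lambda$ be the image of $A$ in $\OO(Z)$.
For every complete extension $\Omega$ of $L$, the image of $\OOO(Y_\Omega)$ in $\OO(Z)\otimes_L\Omega$ is $\Lambda\otimes_S\Omega^\circ$.
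\end{proposition}

\begin{proof}
The image clearly contains $\Lambda\otimes_S\Omega^\circ$.
For the other inclusion we may enlarge $\Omega$, and then replace $L$ by a discretely valued extension inside $\Omega$.
So we may assume that $\ell$ is algebraically closed.
Since $A=\OOO(Y)$, it suffices to show that $|g(y)|\le1$, where $g$ is a coordinate relative to $\Omega|L$ of some $f\in\OOO(Y_\Omega)$ and $y$ is a rigid point of $Y$.

The map $A\to\mathcal H(y)^\circ$ factors through $Q=\hat A/\fq$, where $\hat A$ is the completion of $A$ at a maximal ideal and $\fq$ is a minimal prime.
We pull $f$ and $g$ back to the generic fiber of $Q$.
By excellence $\hat A/\varpi$ is reduced.
If $\fp$ is minimal over $\fq+(\varpi)$, then $\hat A_\fp$ has depth at most $\dim(\hat A_\fp/\fq)=1$, so $\hat A_\fp/\varpi$ is a field.
Hence $Q/\varpi$ is generically reduced.

By the Cohen--Gabber theorem \cite[Theorem 1.1]{KS}, $Q/\varpi$ is finite over a subring $\ell[[T_1,\dots,T_d]]$ over which its $d$-dimensional components are generically separable.
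Lifting the $T_i$, we get a finite injection $B=S[[T]]\to Q$ which is \'etale above the prime $\varpi B$.
As $B$ is normal, there is a trace $\Tr\colon Q\to B$.
We can then find $\delta\in B\smallsetminus\varpi B$ and $b_j,b_j'\in Q$ such that $Q[1/\delta]$ is \'etale over $B[1/\delta]$ and
\[
\delta h=\sum\nolimits_jb_j'\Tr(b_jh)\qquad\text{for all }h\in Q.
\]
The trace and this identity extend by linearity to analytic functions, over $L$ and over $\Omega$.

Where $\delta\ne0$, the function $\Tr(b_jf)$ is a sum of values of $b_jf$, so it is bounded by $1$.
By density it is bounded by $1$ on the whole open polydisc, that is, it lies in $\Omega^\circ[[T]]$.
Its coordinate $\Tr(b_jg)$ therefore lies in $B$, and so $\delta g\in Q$.
The class of $\delta g$ in $(Q[1/\varpi]/\delta)^\an$ vanishes, whence $g\in Q[1/\varpi]$.
The minimal polynomial of $g$ thus has coefficients in $B[1/\varpi]\cap B[1/\delta]=B$, and $|g(y)|\le1$.
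\end{proof}

\section{Invariant lattices}
\label{sec_lattices}

This section contains the finiteness result on which the main theorem rests.
It concerns only valued fields.
\medskip

Let $V$ be a finite-dimensional $K$-vector space.
An $S$-lattice $\Lambda\subset V_L$ is \emph{invariant} if, for every complete extension $\Omega$ of $K$, the lattice $\Lambda\otimes_{S,j}\Omega^\circ\subset V_\Omega$ is the same for all $K$-embeddings $j\colon L\to\Omega$.
Direct sums of invariant lattices are invariant.

\begin{theorem}\label{thm_lattices}
Assume that $L|K$ is separable, and that $\ell$ is perfect if $K$ has characteristic zero.
There exist a Gauss extension $E$ of $L$ and a subfield $F\subset E$, finite and separable over a Gauss extension of $K$, with the following property.
For every invariant lattice $\Lambda$, the coordinates relative to $E|F$ of any element of $\Lambda\otimes_SE^\circ$ lie in $\Lambda\otimes_SE^\circ$.
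\end{theorem}

Let $\Lambda\subset V_L$ be an invariant lattice of rank $d$.
Write $K(V)$ and $L(V)$ for the fraction fields of $\Sym V$ and $\Sym V_L$.
We attach three objects to $\Lambda$:
the completion $E=E_\Lambda$ of $L(V)$ for the Gauss norm in a basis of $\Lambda$;
the closure $F=F_\Lambda$ of $K(V)$ in $E$;
and the smallest closed subring $B=B_\Lambda$ of $E^\circ$ which contains $F^\circ$, $S$, and the inverses of its own elements of absolute value one.

A \emph{frame} for $\Lambda$ is a family $t=(t_1,\dots,t_d)$ in $F^\circ$, with residues algebraically independent over $k$, such that $F$ is finite and separable over the closure $K_t$ of $K(t)$.
Note that $K_t$ is a Gauss extension of $K$.
The first lemma holds for any extension $L|K$ of complete discretely valued fields.

\begin{lemma}\label{lem_frame}
Let $t$ be a frame for $\Lambda$.
Then the closure $L_t$ of $L(t)$ in $E$ is the Gauss extension of $L$ in the variables $t$, and
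\[
E=F\otimes_{K_t}L_t,\qquad B=F^\circ\otimes_{K_t^\circ}L_t^\circ .
\]
Moreover $\mathfrak DE^\circ\subset B$, where $\mathfrak D$ is the different of $F|K_t$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a complete field with $K$-embeddings of $F$ and of $L$.
We claim that
\begin{equation}\label{eq_domination}
|h|_\Omega\le|h|_E\qquad\text{for all }h\in F\otimes_KL.
\end{equation}
Embed $\Omega$ and $E$ in a common extension $\Omega'$ of $F$.
This gives two $K$-embeddings of $L$ in $\Omega'$.
The inclusion $V\subset F$ extends to a linear form on $V_{\Omega'}$.
This form is bounded by $1$ on $\Lambda$ for the embedding through $E$, hence by invariance also for the one through $\Omega$.
This proves \eqref{eq_domination} on $\Sym V_L$.
It follows on $K(V)\otimes_KL$ by clearing denominators, and in general by continuity.

Let $L_1$ be the abstract Gauss extension of $L$ in the variables $t$, and let $\Omega$ run through the factors of the \'etale $L_1$-algebra $F\otimes_{K_t}L_1$.
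By \eqref{eq_domination}, the absolute value of $E$ is at least the Gauss norm on $L[t]$.
It is also at most the Gauss norm, so $L_t=L_1$.
By density, \eqref{eq_domination} now holds on $F\otimes_{K_t}L_t$, so this algebra injects into $E$.
Its image is a closed subfield containing $L(V)$, hence it is $E$.

The ring $F^\circ\otimes_{K_t^\circ}L_t^\circ$ is contained in $B$.
It is closed and $E^\circ$ is finite over it, so it equals $B$.
Its dual for the trace form of $E|L_t$ is $\mathfrak D^{-1}B$, and this dual contains $E^\circ$.
\end{proof}

For the rest of the section we assume the hypotheses of Theorem~\ref{thm_lattices}.

\begin{lemma}\label{lem_derivations}
There is $\varepsilon>0$ such that, for every invariant lattice $\Lambda$, there exist a complete extension $\Omega$ of $F_\Lambda$ and derivations $\theta_1,\dots,\theta_n\colon F_\Lambda^\circ\to\Omega^\circ$ with $|\det(\theta_ia_m)|\ge\varepsilon$.
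\end{lemma}

\begin{proof}
In characteristic $p$, take the derivations of $S$ given by Lemma~\ref{lem_jacobian}, and extend them to $E^\circ$ by letting them kill a basis of $\Lambda$.
Assume now that $K$ has characteristic zero.
We will obtain the $\theta_i$ as differences of liftings to a first-order thickening.

\emph{Step (i).}
Let $\C$ be a completed algebraic closure of $K$, let $G_K$ be the absolute Galois group of $K$, and let $\chi$ be the cyclotomic character.
In this proof $\Omega$ ranges over complete algebraically closed extensions of $\C$.
Let $\mathbf A(\Omega)$ be the quotient of $W(\Omega^{\circ\flat})$ by the square of the kernel of Fontaine's map to $\Omega^\circ$; see \cite{Fon}.
It is a square-zero extension of $\Omega^\circ$ by a free module of rank one, and it is functorial in $\Omega$.
The kernel of $\mathbf A(\Omega)[1/p]\to\Omega$ is $\Omega\mu$, where $\mu=[\zeta^\flat]-1$ and $\zeta^\flat=(1,\zeta_p,\zeta_{p^2},\dots)$ is a system of primitive $p$-power roots of unity.
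Choose systems $a_m^\flat$ of $p$-power roots of the $a_m$, and let $\kappa=(\kappa_1,\dots,\kappa_r)\colon G_K\to\Z_p^r$ be their Kummer cocycles.
For $\gamma\in G_K$ we have
\[
\gamma(\mu)=\chi(\gamma)\mu,\qquad\gamma[a_m^\flat]=[a_m^\flat]\big(1+\kappa_m(\gamma)\mu\big).
\]

A $K$-embedding $j\colon L\to\Omega$ induces a map $\ell\to\Omega^{\circ\flat}$ through Teichm\"uller representatives, hence a map $W(\ell)\to\mathbf A(\Omega)$.
As $L$ is finite and separable over $W(\ell)[1/p]$, this extends uniquely to a lifting $\tilde\jmath\colon L\to\mathbf A(\Omega)[1/p]$ of $j$.
Define $s(j)\in\Omega^r$ by
\[
\tilde\jmath(a_m)=[a_m^\flat]\big(1+s_m(j)\mu\big).
\]

\emph{Step (ii).}
We show that the vectors $s(j)$ span $\Omega^r$ as an affine space for some $\Omega$.
Let $H(\Omega)$ be their affine span, and choose $\Omega_0$ such that $H(\Omega_0)$ is non-empty and of maximal dimension.
Then $H(\Omega)$ is the base change of $H(\Omega_0)$ along any $\C$-embedding $\Omega_0\to\Omega$.
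So each coefficient $b$ of the reduced echelon system of equations of $H(\Omega_0)$ has the same image under any two such embeddings.
This forces $b\in\C$.
Otherwise $b\mapsto b+\eta$ would be an isometric automorphism of $\C(b)$ for small $\eta\in\C^\times$, and it would extend to an embedding of $\Omega_0$ in a larger field.
Thus $H(\Omega_0)$ comes from an affine subspace $H\subset\C^r$.

Any $\gamma\in G_K$ extends to an embedding $\sigma$ of $\Omega_0$ in an extension of $\Omega_0$.
By functoriality, $s(\sigma j)=\kappa(\gamma)+\chi(\gamma)\sigma(s(j))$.
Hence $H$ is stable under $s\mapsto\kappa(\gamma)+\chi(\gamma)\gamma(s)$.
Its direction is $G_K$-stable, so it is defined over $K$ by the Ax--Sen--Tate theorem.
If $H\neq\C^r$, then $H$ satisfies an equation $\sum c_ms_m=c_0$, with $c_1,\dots,c_r\in K$ not all zero and $c_0\in\C$.
This gives
\[
\sum\nolimits_mc_m\kappa_m(\gamma)=c_0-\chi(\gamma)\gamma(c_0)\qquad\text{for all }\gamma\in G_K.
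\]
But the classes of the $\kappa_m$ in $\mathrm H^1(G_K,\C(1))$ are linearly independent over $K$ by \cite{Hyo}, a contradiction.

For completeness we recall the reason for this independence.
Multiplying by a suitable element of $K$ and taking corestrictions, we may replace $K$ by the fraction field of the Cohen ring containing the $a_m$.
Then $K(\zeta_{p^\infty})$ has residue field $k$.
So the monomials $a^\nu$, with $\nu_m\in\Z[1/p]\cap[0,1)$, form an orthonormal basis of the completion $K_\infty$ of $K(\zeta_{p^\infty},a^{1/p^\infty})$ over the completion of $K(\zeta_{p^\infty})$.
By Ax--Sen--Tate we have $c_0\in K_\infty$.
Choose $\gamma$ such that $\chi(\gamma)=1$ and $\kappa(\gamma)$ is the $m$-th basis vector.
Then $c_m=c_0-\gamma(c_0)$, and comparing the coefficients of the monomial $1$ gives $c_m=0$.

\emph{Step (iii).}
Fix $j_0,\dots,j_r\colon L\to\Omega_0$ such that the $s(j_i)$ are affinely independent.
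For $c\geq1$, the ring $\mathbf A_c(\Omega)=\mathbf A(\Omega)+p^{-c}\Omega^\circ\mu$ is a $p$-adically complete square-zero extension of $\Omega^\circ$ by $p^{-c}\Omega^\circ\mu$.
As $S=W(\ell)[\varpi]$, we can fix $c$ such that every $\tilde\jmath_i$ maps $S$ into $\mathbf A_c(\Omega_0)$.
None of these choices involves $\Lambda$.

Given $\Lambda$, let $\Omega$ be a completed algebraic closure of $\Omega_0(V)$ for the Gauss norm of the lattice $\Lambda\otimes_{j_i}\Omega_0^\circ$, which does not depend on $i$.
Each $j_i$ extends to an embedding $E\to\Omega$ which is the identity on $V$, and these extensions agree on $F$.
The ring $E^\circ$ is the completion of $S[z]_{(\varpi)}$, where $z$ is a basis of $\Lambda$.
So, after lifting the images of $z$ arbitrarily, $\tilde\jmath_i$ extends to a lifting $E^\circ\to\mathbf A_c(\Omega)$ of this embedding.
On $F^\circ$ we can then write $\tilde\jmath_i-\tilde\jmath_0=p^{-c}\mu\,\theta_i$, where $\theta_i\colon F^\circ\to\Omega^\circ$ is a derivation.
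We have
\[
\theta_i(a_m)=p^ca_m\big(s_m(j_i)-s_m(j_0)\big),
\]
so $\det(\theta_ia_m)$ is non-zero and independent of $\Lambda$.
\end{proof}

\begin{proposition}\label{prop_different}
There is $\varepsilon'>0$ such that every invariant lattice has a frame $t$ for which the different of $F|K_t$ is generated by an element of absolute value at least $\varepsilon'$.
\end{proposition}

\begin{proof}
Let $\pi_F$ be a uniformizer of $F$ and let $\tilde F$ be its residue field.
For an $F^\circ$-module $N$ of finite length $l$, write $|N|=|\pi_F|^l$.
The transcendence degree $d'$ of $\tilde F|k$ is at most $d$, and $[\tilde F:\tilde F^p]=p^{r'}$ with $r'\le r+d'$.

Let $M$ be the completed module of absolute differentials of $F^\circ$.
In characteristic $p$ it is free of rank $r'+1$.
In characteristic zero, $F^\circ$ is obtained from a Cohen ring by adjoining the root $\pi_F$ of an Eisenstein polynomial $g$.
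The degree $e$ of $g$ divides the absolute ramification index $e_L$ of $L$.
So $M$ has $r'+1$ generators and one relation, in which $d\pi_F$ has coefficient $g'(\pi_F)$.
Hence $M$ has rank $r'$, and
\[
|M_\tors|\ge|g'(\pi_F)|\ge|e\pi_F^{e-1}|\ge|pe_L|.
\]
In both cases $M$ has rank at most $n+d'$, and $|M_\tors|$ is bounded below independently of $\Lambda$.

The partial derivatives with respect to a basis $v_1,\dots,v_d$ of $V$ are bounded on $E$, so they extend from $K(V)$ to $F$.
Together with the $\theta_i$ of Lemma~\ref{lem_derivations}, they show that $da_1,\dots,da_n,dv_1,\dots,dv_d$ are linearly independent in $M\otimes F$.
Therefore $d'=d$ and $M$ has rank $n+d$.
In particular $\tilde F|k$ is finitely generated, because $K(V)$ is finite over the subfield generated by lifts of a transcendence basis of $\tilde F|k$.

The module $N=M/(da_1,\dots,da_n)$ has rank $d$.
The $\theta_i$ are linear forms on $M/M_\tors$ with values in $\Omega^\circ$.
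So, by the Cauchy--Binet formula, the matrix of the $da_m$ in a basis of $M/M_\tors$ has a maximal minor of absolute value at least $\varepsilon$.
Hence $|N_\tors|\ge\varepsilon|M_\tors|\ge\varepsilon'$ for some $\varepsilon'>0$ independent of $\Lambda$.

Choose $t_1,\dots,t_d\in F^\circ$ such that the $dt_i$ form a basis of $N/N_\tors$.
Choose $y_1,\dots,y_d\in F^\circ$ lifting a transcendence basis of $\tilde F|k$.
Replacing $t_i$ by $t_i+y_i^{p^m}$ with $m\geq1$ does not change $dt_i$ modulo $p$.
For large $m$ it makes the residues of the $t_i$ algebraically independent.
Indeed, take a real valuation of $\tilde F$, trivial on $k$, for which the residues of the $y_i$ have negative and $\mathbb Q$-linearly independent values.
Then the residues of the new $t_i$ have $p^m$ times these values.

Now $F$ is finite over $K_t$, and the module of differentials of $F^\circ$ over $K_t^\circ$ is a quotient of $N/(dt_1,\dots,dt_d)\cong N_\tors$.
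So $F|K_t$ is separable and $t$ is a frame.
Since $F^\circ$ is a finite flat complete intersection over $K_t^\circ$, its different is the zeroth Fitting ideal of this module \cite[\S10]{Kun}.
This gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lattices}]
For an invariant lattice $\Lambda$, let $c(\Lambda)$ be the least integer $c\ge0$ such that $\varpi^cE_\Lambda^\circ\subset B_\Lambda$.
By Lemma~\ref{lem_frame} and Proposition~\ref{prop_different} these integers exist and are bounded.
Choose $\Lambda_0$ for which $c=c(\Lambda_0)$ is maximal.
Let $E$, $F$, $B$ be attached to $\Lambda_0$, and let $t$ be a frame for it.
Since $\varpi$ is a uniformizer of $E$, the annihilator of the $B$-module $E^\circ/B$ is $\varpi^cE^\circ$.
We show that $E$ and $F$ have the required property.

Let $\Lambda\subset V_L$ be any invariant lattice, and let $E'$, $F'$, $B'$ be attached to $\Lambda_0\oplus\Lambda$.
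The lattice $\Lambda\otimes_SE^\circ$ is invariant for the extension $E|F$.
The fields attached to it are again $E'$ and $F'$, and we denote its ring by $B''$.

By Proposition~\ref{prop_different}, the residue extension of $F'|F$ has transcendence degree $\dim V$.
Lift a transcendence basis to a family $t'$ in $F(V)$.
Adding to $t'$ a suitable small multiple of a basis of $V$ makes its Jacobian non-zero, so that $F(V)$ is separable over $F(t')$.
Then $t'$ is a frame for $\Lambda\otimes_SE^\circ$, and $(t,t')$ is a frame for $\Lambda_0\oplus\Lambda$.
Gauss extensions commute with finite base change, so
\[
F_{t'}^\circ=F^\circ\otimes_{K_t^\circ}K_{t,t'}^\circ,\qquad E_{t'}^\circ=E^\circ\otimes_{L_t^\circ}L_{t,t'}^\circ .
\]
Applying Lemma~\ref{lem_frame} to the three frames gives
\[
B'=F'^\circ\otimes_{F_{t'}^\circ}\big(B\otimes_{L_t^\circ}L_{t,t'}^\circ\big),\qquad B''=F'^\circ\otimes_{F_{t'}^\circ}E_{t'}^\circ=B'\otimes_BE^\circ .
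\]
Thus $B'$ is flat over $B$, and the annihilator of $B''/B'$ is $\varpi^cB''$.
By maximality of $c$, the $B''$-module $\varpi^cE'^\circ$ is contained in $B'$, hence in this annihilator.
It follows that $B''=E'^\circ$.

Let $\pi_F$ be a uniformizer of $F$.
The map $F_{t'}^\circ\otimes_{F^\circ}E^\circ\to E_{t'}^\circ$ is injective modulo $\pi_F$, where it is a localization at non-zero-divisors.
As $F'^\circ$ is free over $F_{t'}^\circ$, the map $F'^\circ\otimes_{F^\circ}E^\circ\to E'^\circ$ is also injective modulo $\pi_F$.

Let $v=\sum v_ie_i$ be an element of $\Lambda\otimes_SE^\circ\subset E'^\circ$, with coordinates $v_i\in V_F\subset F'$.
Let $m\ge0$ be minimal such that all $\pi_F^mv_i$ lie in $F'^\circ$.
If $m>0$, then $\sum\pi_F^mv_i\otimes e_i$ is non-zero modulo $\pi_F$, while its image $\pi_F^mv$ vanishes modulo $\pi_F$.
So $m=0$, and the $v_i$ lie in $V_E\cap E'^\circ=\Lambda\otimes_SE^\circ$.
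\end{proof}

\section{Descent along separable extensions}
\label{sec_descent}

We now drop the standing assumptions on $k$ and prove the main result.

\begin{theorem}\label{thm_main}
Let $L|K$ be an extension of complete discretely valued fields.
Assume that $L|K$ is finite or that $k$ has finite degree of imperfection.
The following conditions are equivalent:
\begin{enumerate}
\item $L|K$ is separable;
\item every reduced $K$-analytic space $X$ such that $X_L$ is semi-affinoid is itself semi-affinoid.
\end{enumerate}
If they hold and $X$ is as in \textup{(ii)}, then $A=\OO(X)\cap\OOO(X_L)$ is a model of $X$, and $\OOO(X_L)$ is the integral closure of $A\hot_RS$ in its generic fiber.
\end{theorem}

For spaces which are not geometrically reduced we need one more estimate.
It is close to Ducros's notion of analytic separability \cite[\S1]{Duc}.

\begin{lemma}\label{lem_frobenius}
Assume that $K$ has characteristic $p$, that $[K:K^p]$ is finite, and that $L|K$ is separable.
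For any $K$-analytic space $X$, the coordinates of a bounded function on $X_L$ are bounded.
If $X$ is reduced, then so is $X_L$.
\end{lemma}

\begin{proof}
For a finite extension $K'|K$, put $\|\sum x_ie_i\|=\max|x_i|$ on $K'\otimes_KL$.
Let $(b_\nu)$ be a basis of $K$ over $K^p$.
If $x_i=\sum_\nu x_{i\nu}^pb_\nu$ is a family in $K$ tending to zero, then
\[
\sum\nolimits_ix_ie_i^p=\sum\nolimits_\nu\Big(\sum\nolimits_ix_{i\nu}e_i\Big)^pb_\nu .
\]
The $b_\nu$ are linearly independent over the complete field $L^p$.
So there is a constant $C$ such that $\max|x_i|\le C\|\sum x_ie_i^p\|$.
Using an orthogonal basis of $K'|K$, we get the same inequality, with the same $C$, for $x_i\in K'$.

Hence $\|f\|^p\le C\|f^p\|$ for all $f\in K'\otimes_KL$.
By iteration, $\|f\|$ is at most $C^{1/(p-1)}$ times the spectral radius of $f$.
Both assertions follow by taking for $K'$ the residue fields of the rigid points of $X$.
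\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Assume (i), and let $X$ be reduced with $X_L$ semi-affinoid.
Then $X$ is separated by \cite[Theorem 1.2]{CT}.
By Corollary~\ref{cor_easy} we may assume that $k$ has characteristic $p$ and that $[k:k^p]$ is finite.

\emph{Step (i).}
Suppose that $X$ is geometrically reduced, which is automatic if $K$ has characteristic zero \cite[Lemma 3.3.1]{Con}.
By Proposition~\ref{prop_permanent} we may enlarge $L$ so that $X_L$ has a permanent model and the hypotheses of Theorem~\ref{thm_lattices} hold.
For a rigid point $x$ of $X$, let $\Lambda_x$ be the image of this model in $\mathcal H(x)\otimes_KL$.
By Proposition~\ref{prop_image}, for any $K$-embedding $j\colon L\to\Omega$, the lattice $\Lambda_x\otimes_j\Omega^\circ$ is the image of $\OOO(X_\Omega)$ in $\mathcal H(x)\otimes_K\Omega$.
This image does not involve $j$, so $\Lambda_x$ is invariant.

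Let $E$ and $F$ be given by Theorem~\ref{thm_lattices}, with $F$ finite and separable over the Gauss extension $K_t$.
Let $g\in\OO(X_F)$ be a coordinate relative to $E|F$ of an element of $\OOO(X_E)$.
The restriction of $g$ to the fiber over a rigid point $x$ of $X$ lies in $\Lambda_x\otimes_SE^\circ$, so $|g|\le1$ on this fiber.
The same then holds for the coefficients of the characteristic polynomial of $g$ over $\OO(X_{K_t})$.
By \eqref{eq_pointwise}, the coordinates of these coefficients relative to $K_t|K$ are bounded by $1$ at all rigid points of $X$, hence everywhere.
Therefore $|g|\le1$ on all of $X_F$.

Proposition~\ref{prop_isometric}, applied to $E|F$, shows that $X_F$ is semi-affinoid.
By Corollary~\ref{cor_easy}, so are $X_{K_t}$ and then $X$.

\emph{Step (ii).}
Suppose that $K$ has characteristic $p$ and that $X$ is only reduced.
For a power $q$ of $p$, set $K'=K^{1/q}$, which is finite over $K$, and $X'=(X_{K'})_\red$.
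We claim that $X'$ is geometrically reduced for large $q$.
For affinoid spaces this is \cite[Lemma 3.3.1]{Con}.
In our case, $X_L$ has finitely many irreducible components by \cite[Theorem 2.3.1]{Con}, hence so does $X$.
Apply the affinoid case to one non-empty affinoid domain of $X$ inside each component.
For large $q$, the quasi-smooth locus of the reduced space $X'$ then meets every irreducible component.
This implies the claim; see \cite[\S6]{Duc}.

The ring $L'=L\otimes_KK'$ is a field, separable over $K'$, and $X'_{L'}=(X_{L'})_\red$ is semi-affinoid.
By Step (i), $X'$ is semi-affinoid.
Choose a surjection $K'^\circ\{T\}[[U]]\to\OOO(X')$.
The $q$-th powers of the images of the variables are functions on $X$.
The ring $\OOO(X'_{L'})$ is finite over $S\{T^q\}[[U^q]]$.
By Lemma~\ref{lem_frobenius} the space $X_L$ is reduced, so $\OOO(X_L)$ is a submodule of $\OOO(X'_{L'})$ and is finite as well.
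This is condition (ii) of Proposition~\ref{prop_criterion}.
Condition (i) holds by Lemma~\ref{lem_frobenius}, so $X$ is semi-affinoid.

In all cases $X$ and $X_L$ are reduced and semi-affinoid.
As $A=\OOO(X)$, the last assertion of the theorem follows from the description of canonical models.

\emph{Step (iii).}
Conversely, suppose that $L|K$ is inseparable.
Adjoin $p$-th roots to $K$ one at a time, and stop just before the tensor product with $L$ ceases to be a field.
This gives a finite extension $K'|K$ such that $L'=L\otimes_KK'$ is a field containing an element $\alpha\notin K'$ with $\alpha^p\in K'$.
Let $h(T)=\sum_i\pi^{-i}T^{i^2}$, an unbounded function on $D^-$, and set
\[
X=\big\{(T,Z)\in D^-_{K'}\times\mathbb A^{1,\an}_{K'}\ \big|\ |Z^p-\alpha^ph(T)^p|\le1\big\}.
\]
We regard $X$ as a reduced $K$-analytic space.
Over $K'(\alpha)$, the functions $T$ and $W=Z-\alpha h(T)$ identify $X$ with $D^-\times D$.
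So $X_L=X\otimes_{K'}L'$ is semi-affinoid over $L'$, hence over $L$.

A bounded function $G$ on $X$ can be written as $\sum G_j(T)W^j$, where the $G_j$ are bounded series with coefficients in $K'(\alpha)$.
The derivation $\partial=d/d\alpha$ acts continuously on $\OO(X)\otimes_{K'}K'(\alpha)$.
It kills $G$ and $T$, and it sends $W$ to $-h$.
Hence $(j+1)G_{j+1}h=\partial G_j$, and the right-hand side is bounded.
The Gauss norms of radius $\rho<1$ are multiplicative and non-decreasing in $\rho$, so no non-zero multiple of $h$ is bounded.
Thus $(j+1)G_{j+1}=0$ for all $j$, that is, $\partial G/\partial Z=0$.
It follows that $Z$ is not a limit of bounded functions, and so $X$ is not semi-affinoid.
\end{proof}

\section{Forms that are not semi-affinoid}
\label{sec_forms}

In this section we show that neither the hypothesis on $k$ nor the reducedness of $X$ can be removed from Theorem~\ref{thm_main}.

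\begin{theorem}\label{thm_imperfect}
Assume that $k$ has characteristic $p$ and that $[k:k^p]$ is infinite.
There exist a separable extension $L|K$ of complete discretely valued fields and an analytic domain $X$ of the affine plane over $K$ such that $X_L\cong D^-_L\times D_L$ but $X$ is not semi-affinoid.
\end{theorem}

\begin{proof}
Choose $b_1,b_2,\ldots\in R$ with $p$-independent residues.
In characteristic zero, set $K_0=K(\zeta_p)$ and $\lambda=\zeta_p-1$, and let $x_i^p=b_i$.
In characteristic $p$, set $K_0=K$ and $\lambda=\pi$, and let $x_i^p-\pi^{p-1}x_i=b_i$.
The field $K_m=K_0(x_1,\dots,x_m)$ is Galois over $K$, and distinct conjugates of $x_i$ are at distance $|\lambda|$.
The residue extension of $K_m|K_0$ is purely inseparable of degree $p^m$, so $K_m^\circ=K_0^\circ[x_1,\dots,x_m]$.
The completion $L$ of $\bigcup K_m$ is therefore discretely valued.

In characteristic $p$, every derivation $\partial$ of $R$ extends to $\bigcup K_m$ with $\pi^{p-1}\partial x_i\in S$.
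So $\pi^{p-1}\partial$ extends to a derivation of $S$.
By Lemma~\ref{lem_jacobian}, applied to $K$ and to $L$, the extension $L|K$ is separable.

Set $g=\sum_{i\ge1}x_iT^i$, and consider the domain $|Z-g(T)|\le|\lambda|$ in $D^-_L\times\mathbb A^{1,\an}_L$.
The functions $T$ and $W=(Z-g)/\lambda$ identify it with $D^-_L\times D_L$.
Where $|T|^m\le|\lambda|$, this domain is defined by
\[
\Big|\mathrm N_{K_m|K}\Big(Z-\sum\nolimits_{i\le m}x_iT^i\Big)\Big|\le|\lambda|^{[K_m:K]}.
\]
Hence it is the base change of an analytic domain $X$ defined over $K$.

Let $\sigma_i$ be a $K_0$-automorphism of $L$ which moves $x_i$ and fixes the other $x_j$.
It acts on $\OOO(X_L)/\varpi=\ell[W][[T]]$ by fixing $\ell[[T]]$ and sending $W$ to $W+c_iT^i$, where $c_i\in\ell^\times$.
Let $G$ be the reduction of an element of $\OOO(X)$.
It is fixed by every $\sigma_i$, so $\sum_{j\ge1}G^{[j]}(c_iT^i)^j=0$, where the $G^{[j]}$ are its Hasse derivatives in $W$.
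The first non-zero $G^{[j]}$ with $j\geq1$ would be divisible by $T^i$ for all $i$, which is impossible.
Hence $G\in\ell[[T]]$.

If $X$ were semi-affinoid, then $\OOO(X_L)$ would be finite over $\OOO(X)\hot_RS$.
So $\ell[W][[T]]$ would be finite over $\ell[[T]]$, which is false.
\end{proof}

Our last example comes from a left ideal in a cyclic algebra.
It was suggested by the non-free projective modules over polynomial rings over division algebras found by Ojanguren and Sridharan \cite{OS}.

\begin{theorem}\label{thm_nonreduced}
Let $K$ be any complete discretely valued field, and let $L\neq K$ be a finite separable extension.
There is a separated, non-reduced $K$-analytic space $X$ such that $X_L$ is semi-affinoid but $X$ is not.
\end{theorem}

\begin{proof}
Let $N$ be a Galois closure of $L|K$.
By Jordan's theorem on transitive groups, some $\sigma\in\Gal(N|K)$ fixes no $K$-embedding of $L$ in $N$.
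Let $m>1$ be its order and let $K_1$ be its fixed field.
Then $K_1\otimes_KL$ is a product of fields $K_2$ with $K_1\subsetneq K_2\subset N$.
It is enough to construct a $K_1$-analytic space which becomes semi-affinoid over each such $K_2$, and which is not semi-affinoid as a $K$-analytic space.

\emph{Step (i).}
Let $Y\subset\mathbb A^{3,\an}_{K_1}$ be the semi-affinoid domain defined by $|u|=1$, $|v|\le1$ and $|T|<1$.
Consider the cyclic $\OO_Y$-algebra
\[
\mathcal D=\bigoplus\nolimits_{i=0}^{m-1}(\OO_Y\otimes_{K_1}N)\,w^i,\qquad w^m=u,\quad wc=\sigma(c)w\ \text{ for }c\in N.
\]
Its global sections are series $\sum c_{ijl}w^iv^jT^l$ with $i\in\Z$ and $c_{ijl}\in N$.
For $\rho<1$, the norm $\max|c_{ijl}|\rho^l$ is multiplicative, by the usual argument with leading monomials, since $\sigma$ is an isometry.
These norms are non-decreasing in $\rho$.
The sections on which they are bounded form the subring $\Delta=\bigoplus(\Ob(Y)\otimes N)w^i$.
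It follows that $\Delta$ is a domain, and that for $x,y\in\mathcal D(Y)$ we have
\begin{equation}\label{eq_bounded}
xy\in\Delta\ \text{ and }\ y\ne0\quad\Longrightarrow\quad x\in\Delta .
\end{equation}

Let $\vartheta\in N^\circ$ generate $N$ over $K_1$, let $q(v)$ be its minimal polynomial, and let $Y_0\subset Y$ be the zero locus of $q$.
Via $\vartheta\mapsto v$, the space $Y_0$ is the domain $|u|=1$, $|T|<1$ over $N$.
Let $\mathcal D$ act on the free $\OO_{Y_0}$-module with basis $\xi_0,\dots,\xi_{m-1}$ by
\[
c\,\xi_i=\sigma^{-i}(c)\xi_i,\qquad w\xi_i=\xi_{i+1}\ \text{ for }i<m-1,\qquad w\xi_{m-1}=u\xi_0 .
\]
This identifies $\mathcal D/q\mathcal D$ with the algebra of $m\times m$ matrices over $\OO_{Y_0}$.
Let $h(T)$ be an unbounded function on $D^-_{K_1}$, and let $\mathcal I\subset\mathcal D$ be the annihilator of $\xi_0+h\xi_1$.
It is a coherent left ideal containing $q$.

Let $Y'=Y\times D^3$, with coordinates $s_0,s_1,s_2$ on $D^3$.
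We make $\mathcal M=\mathcal I\oplus\mathcal I$ into a coherent $\OO_{Y'}$-module by setting
\[
s_0(x,y)=(0,x),\qquad s_1(x,y)=(0,\vartheta x),\qquad s_2(x,y)=(0,wx).
\]
Define $X$ to be the thickening of $Y'$ with structure sheaf $\OO_{Y'}\oplus\mathcal M$, where $\mathcal M^2=0$.

\emph{Step (ii).}
We extend scalars from $K_1$ to $K_2$.
The algebra $N\otimes_{K_1}K_2$ has at least two primitive idempotents $\epsilon_j$, and $\sigma$ permutes them cyclically.
Hence $(w\epsilon_j)^2=0$.
Each $\epsilon_j$ multiplies $\xi_0$ by the characteristic function of a connected component of $(Y_0)_{K_2}$.
Let $\phi_j\in K_2[v]$ restrict to this characteristic function.
Then
\[
g=\prod\nolimits_j(1+h\phi_jw\epsilon_j)
\]
is a unit of $\mathcal D_{K_2}$, and $g\xi_0=\xi_0+h\xi_1$, as one checks on each component.

Right multiplication by $g$ is therefore an isomorphism of left modules from $\mathcal I_{K_2}$ onto the annihilator of $\xi_0$.
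The latter comes from a left ideal of $\Delta\otimes K_2$.
So $\mathcal M_{K_2}\cong M[1/\pi]^\an$ for a finite $\OOO(Y'_{K_2})$-module $M$ without $\pi$-torsion.
The square-zero extension $\OOO(Y'_{K_2})\oplus M$ is a model of $X\otimes_{K_1}K_2$.

\emph{Step (iii).}
Suppose that $X$ has a model $A$ over $R$, and let $\fn$ be the nilradical of $A[1/\pi]$.
Since $X_\red=Y'$, we have $A[1/\pi]/\fn=\Ob(Y')$ and $\fn^\an=\mathcal M$, and in particular $\fn^2=0$.
Write $(s)=(s_0,s_1,s_2)$.
Then $P=\fn/(s)\fn$ is a finite $\Ob(Y)$-module with $P^\an=\mathcal I$, and we regard it as a submodule of $\mathcal I(Y)$.
The map $s_0\colon P\to(s)\fn$ is bijective, because its analytification is.
So $P$ is stable under $s_0^{-1}s_1=\vartheta$ and $s_0^{-1}s_2=w$, that is, $P$ is a left $\Delta$-module.

Over the fraction field of $\Ob(Y)$, the ring $\Delta$ becomes a division algebra.
As $P$ is finite, torsion-free and non-zero, there is a non-zero $\Delta$-linear map $\psi\colon P\to\Delta$.
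It extends to a $\mathcal D$-linear map $\psi\colon\mathcal I\to\mathcal D$.
Since $q$ is central, for $x\in P$ we have
\[
x\psi(q)=\psi(xq)=q\psi(x)\in\Delta .
\]
This shows that $\psi(q)\neq0$, and then \eqref{eq_bounded} gives $P\subset\Delta$.

Thus every $x\in P$ acts on $\OO_{Y_0}^m$ by a matrix with bounded entries, and it satisfies $x\xi_0=-h\,x\xi_1$.
No non-zero multiple of $h$ on $Y_0$ is bounded, so $x\xi_0=0$.
Since $P$ generates $\mathcal I$, it follows that $\mathcal I$ kills $\xi_0$.
But the matrix whose only non-zero row is $(h,-1,0,\dots,0)$ kills $\xi_0+h\xi_1$ and does not kill $\xi_0$.
This contradiction shows that $X$ is not semi-affinoid.
\end{proof}

\end{document}
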